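\documentclass{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\newtheorem{de}{Definition}[section]
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ddt}{{\textstyle\frac{d}{dt}}}

\title[Hilbert's fifth problem in diffeology]{Hilbert's fifth problem for diffeological groups and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
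We determine all connected diffeological groups and homogeneous diffeological spaces of finite dimension, assuming no charts, separation axioms or countability conditions. Such a group is the quotient of a Lie group by a central subgroup containing no non-constant smooth curve, and it is a Lie group as soon as it is $T_0$ or simply connected. Such a homogeneous space is a locally trivial bundle over a manifold whose fibre is the quotient of a Lie group by a dense subgroup. In particular, a connected diffeological space is a manifold if and only if it is finite-dimensional, homogeneous and $T_0$.

The classification computes the internal and external tangent spaces of all of these spaces, and shows that they agree precisely for manifolds. We also show how to detect finite dimension from tangent spaces, and we extend the Stefan--Sussmann orbit theorem to arbitrary finite-dimensional diffeological spaces.
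\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Souriau~\cite{So} introduced diffeological groups in order to bring differential methods to groups that are not Lie groups. His definition asks very little. One only declares which maps from open subsets of Euclidean spaces count as smooth, so every subgroup, every quotient group and every group of diffeomorphisms qualifies. The familiar examples fail to be Lie groups for one of two reasons. Some are too large, like the diffeomorphism group of a manifold. Others have been divided by a subgroup that is not closed, like the irrational torus $\R/(\Z+\theta\Z)$ of~\cite{DI}. Since a diffeological space has a dimension~\cite{I1}, one can exclude the first reason and ask whether the second is the only one left. This is the diffeological counterpart of Hilbert's fifth problem. The same question can be asked about homogeneous spaces $G/H$, where the group $G$ may have any size.

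The Lie theory of diffeological groups has mostly been approached through tangent spaces. Hector and Mac\'{\i}as-Virg\'os~\cite{HM} studied the tangent space at the identity that is defined by plots. Christensen and Wu~\cite{CW1,CW2} developed this internal tangent space and compared it with an external one, defined by derivations. They found that the two differ for an irrational torus, and that the internal tangent space of a one-dimensional space can have uncountable dimension. Blohmann~\cite{Bl} obtained Lie brackets on the spaces satisfying his elasticity axioms, and Miyamoto~\cite{Mi} verified these axioms for quotient groups of Lie groups. Barre~\cite{Ba} and Ahmadi~\cite{Ah} developed calculus on spaces that come with non-injective charts, such as $\R \to \R/(\Z+\theta\Z)$. Where charts occur in this work, they are assumed, or are inherited from a manifold given in advance. On the topological side, Hilbert's problem was solved in~\cite{Gl,MZ}, and Gleason and Palais~\cite{GP} showed that a locally path-connected topological group of finite dimension is a Lie group. These theorems do not answer our question. The natural topology of a diffeological group may be indiscrete, and even when it is the topology of a Lie group it does not determine the plots (Example~\ref{ex:lines}).

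We answer the question for both groups and homogeneous spaces. Call a subgroup $\Gamma$ of a Lie group $L$ diffeologically discrete if every smooth curve in it is constant. When $L$ is simply connected and $\Gamma$ is diffeologically discrete and dense, we call $L/\Gamma$ an irrational quotient. Our main result, contained in Theorems~\ref{thm:groups}, \ref{thm:main} and~\ref{thm:global}, is the following.
\begin{quote}
\emph{A connected diffeological group is finite-dimensional if and only if it is the quotient of a Lie group by a diffeologically discrete central subgroup. A connected diffeological space is finite-dimensional and homogeneous if and only if it is a locally trivial bundle over a manifold whose fibre is an irrational quotient.}
\end{quote}
To our knowledge, this is new even for Hausdorff groups. The table lists its main cases, for a connected diffeological space $X$ of finite dimension.
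\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
\bf Hypothesis on $X$ & \bf What $X$ is \\
\hline
group & $L/\Gamma$, with $\Gamma$ central and diffeologically discrete \\
\hline
group, $T_0$ or simply connected & Lie group \\
\hline
homogeneous & bundle of irrational quotients over a manifold \\
\hline
homogeneous, $T_0$ & manifold \\
\hline
homogeneous, indiscrete topology & irrational quotient \\
\hline
homogeneous, simply connected & principal $\R^k/\Gamma$-bundle over a manifold \\
\hline
locally homogeneous & locally $\R^m \times L/\Gamma$ \\
\hline
\end{tabular}
\end{center}
\medskip

After the background in Section~\ref{s:basics}, we construct charts in Section~\ref{s:charts}. There we work with a local form of homogeneity, and with a hypothesis weaker than finite dimension, which we call finite rank. The constant rank theorem describes a plot on a dense open subset of its domain, and the difficulty is that it says nothing about the remaining points. Proposition~\ref{prop:key} overcomes this. We compose many copies of a plot, and use a pigeonhole argument to show that one of the copies, at the given point, is absorbed by the others at a generic point. After this we can argue generically, in the spirit of Weil's work on group chunks~\cite{We}.

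Section~\ref{s:classification} deduces the classification. Once charts exist, the treatment of groups follows classical lines; compare the Q-groups of~\cite{Ba}. The answer for homogeneous spaces is modelled on Molino's structure theorem for transversely complete foliations~\cite{Mo}, although we are given neither a manifold nor a foliation and we do not use his theorem. Another relative is the theorem of Repov\v{s}, Skopenkov and \v{S}\v{c}epin~\cite{RSS} on smoothly homogeneous subsets of $\R^n$. We end the section by classifying the simply connected, second countable examples up to diffeomorphism.

In Section~\ref{s:applications}, we return to the comparison made in~\cite{CW1}. For a finite-dimensional homogeneous space, the external tangent space is the tangent space of the base manifold, and the internal tangent space is its extension by the Lie algebra of $L$. We also prove that a homogeneous space whose points are separated by smooth functions is a manifold as soon as either tangent space is finite-dimensional. We then prove the orbit theorem, and give examples showing that our hypotheses are needed.
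\medskip

A space is called locally Euclidean if it is locally diffeomorphic to some $\R^n$, and a manifold if it is also Hausdorff. Manifolds and Lie groups are finite-dimensional, but need not be second countable. Spaces and domains of plots are non-empty, and simply connected spaces are connected.

\section{Background on diffeological spaces}\label{s:basics}

This section fixes terminology. The general facts that we quote are in the book~\cite{I2}.

A \dfn{diffeology} on a set $X$ is a collection of functions $U \to X$, called \dfn{plots}, with $U$ ranging over the open subsets of Euclidean spaces. It must contain the constant functions, be closed under precomposition with smooth maps, and contain each function that is locally a plot. A map is \dfn{smooth} if it takes plots to plots. The dimension of a plot is that of its domain, and a \dfn{curve} is a plot defined on an interval. Subsets, products and quotients carry their usual diffeologies. A \dfn{subduction} is a smooth surjection along which every plot lifts locally. The product of a subduction with an identity map is again a subduction. A space is \dfn{diffeologically discrete} if all of its curves are constant, or equivalently if all of its plots are locally constant.

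Topological terms refer to the \dfn{$D$-topology}, in which a set is open if its preimage under each plot is open. Smooth maps are continuous, subductions are quotient maps, and connected components are open. The $D$-topology of an open subset is its subspace topology. A space is $T_0$ if distinct points never have the same open neighbourhoods.

\begin{de}[\cite{I1}]
The \dfn{dimension} $\dim X$ is the least $n$ such that every plot of $X$ locally factors, by a smooth map, through a plot of dimension at most $n$. It is infinite if there is no such $n$.
\end{de}

A quotient of $X$ clearly has dimension at most $\dim X$.

A \dfn{diffeological group} is a group with a diffeology for which multiplication and inversion are smooth. An example is the group $\Diff(X)$ of diffeomorphisms of $X$, whose plots are the families $(g_u)_{u \in U}$ such that $(u,a) \mapsto (u,g_u(a))$ is a diffeomorphism of $U \times X$. A space is \dfn{homogeneous} if it is diffeomorphic to $G/H$ for some diffeological group $G$ and some subgroup $H$. Equivalently, it carries a smooth action of a diffeological group whose orbit maps are subductions.

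We use the tangent spaces of~\cite{CW1}. Let $\cG(X,x)$ be the category whose objects are the pointed plots $(U,0) \to (X,x)$ and whose morphisms are the germs of pointed smooth maps over $X$. The \dfn{internal tangent space} $T_x(X)$ is the colimit of the vector spaces $T_0(U)$ over $\cG(X,x)$. A plot $p : U \to X$ induces linear maps $p_* : T_u(U) \to T_{p(u)}(X)$, and the vectors $c_*(\ddt)$ form the \dfn{velocity} of a curve $c$. The \dfn{external tangent space} $\hat{T}_x(X)$ consists of the smooth derivations at $x$ of the diffeological algebra $G_x(X)$ of germs of smooth functions. Both tangent spaces depend only on a neighbourhood of $x$. They are related by a natural linear map
\[
  \beta : T_x(X) \longrightarrow \hat{T}_x(X), \qquad \beta(p_*(v))(\varphi) = d(\varphi \circ p)(v),
\]
which is an isomorphism for manifolds~\cite[Section~3]{CW1}.

We write $T^H(X)$ for the union of the internal tangent spaces with Hector's diffeology, which is generated by the maps $p_* : TU \to T^H(X)$. Enlarging this diffeology minimally so that the fibrewise operations are smooth gives $T^{dvs}(X)$. The fibres are written $T^H_x(X)$ and $T^{dvs}_x(X)$. Both constructions commute with restriction to open subsets~\cite[Proposition~4.13]{CW1}.

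Our charts will have the following property, which appears in~\cite{CW2} as unique germ lifting and is studied in~\cite{Ah}.

\begin{de}
A smooth map $f : Y \to X$ is \dfn{\'etale at $y$} if every germ of a plot $(U,u_0) \to (X,f(y))$ has exactly one lift to a germ of a plot $(U,u_0) \to (Y,y)$. It is \dfn{\'etale} if this holds at every point.
\end{de}

Thus a plot $p : (V,0) \to (X,x)$ is \'etale at $0$ exactly when it is a terminal object of $\cG(X,x)$, and then $p_* : T_0(V) \to T_x(X)$ is an isomorphism. An \'etale map need not be locally injective.

\begin{prop}\label{prop:etale}
Let $f : Y \to X$ be \'etale.
\begin{enumerate}
\item The map $f$ is open and its fibres are diffeologically discrete. If it is surjective, it is a subduction. If it is injective, it is a diffeomorphism onto an open subset.
\item If $Y$ is a manifold, two lifts of a plot with connected domain that agree at one point are equal.
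\item A smooth map $k : Z \to Y$ is \'etale at $z$ if and only if $f \circ k$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A \subseteq Y$ be open. A plot through a point of $f(A)$ has a local lift through a point of $A$, and so it stays in $f(A)$ nearby. Hence $f(A)$ is open. In (2), the set where the lifts agree is open by uniqueness, and closed since $Y$ is Hausdorff. The other claims follow directly from the definition.
\end{proof}

\begin{ex}\label{ex:model}
Let $L$ be a Lie group with Lie algebra $\fl$, and let $\Gamma$ be a diffeologically discrete subgroup, for instance a countable one. The projection $\pi : L \to L/\Gamma$ is \'etale, because two lifts of a plot differ by a plot of $\Gamma$. The $D$-topology of $L/\Gamma$ is the quotient topology. So it is indiscrete if and only if $\Gamma$ is dense. It is $T_0$ if and only if $\Gamma$ is closed, in which case $L/\Gamma$ is a manifold.

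The map $\pi_* : TL \to T^H(L/\Gamma)$ is an isomorphism on each fibre, and it is a subduction since plots lift locally. In the right trivialization $TL \cong L \times \fl$, it identifies $(l,\xi)$ with $(l\gamma,\xi)$ for $\gamma \in \Gamma$. Therefore $T^H(L/\Gamma) \cong (L/\Gamma) \times \fl$.

If $L$ is simply connected, then $\pi$ is the universal covering in the sense of~\cite[Chapter~8]{I2}, and the smooth fundamental group of $L/\Gamma$ is $\Gamma$. If in addition $\Gamma$ is dense, we call $L/\Gamma$ an \dfn{irrational quotient}. We allow $L$ to be trivial.
\end{ex}

\section{Locally homogeneous spaces}\label{s:charts}

Here we show that homogeneity and a bound on dimension produce charts. The two hypotheses are formulated in Subsections~\ref{ss:isotopies} and~\ref{ss:rank}. We construct \'etale plots in Subsection~\ref{ss:etale}, and show in Subsection~\ref{ss:separation} that they are locally injective when the space is $T_0$.

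\subsection{Isotopies}\label{ss:isotopies}

A \dfn{partial diffeomorphism} of $X$ is a diffeomorphism between two open subsets of $X$. We need smooth families of these.

\begin{de}
An \dfn{isotopy} of $X$ is a diffeomorphism between two open subsets of $U \times X$ of the form $(u,a) \mapsto (u,g_u(a))$, where $U$ is open in a Euclidean space. The space $X$ is \dfn{locally homogeneous} if for every plot $c : U \to X$ and every $u_0 \in U$ there is an isotopy $g$ such that $c(u) = g_u(c(u_0))$ for all $u$ near $u_0$.
\end{de}

Each $g_u$ is a partial diffeomorphism. Isotopies can be composed, inverted, and reparametrized by smooth maps $U' \to U$. We always give the result the largest domain on which its formula makes sense, and this domain is open.

\begin{ex}
Every homogeneous space $G/H$ is locally homogeneous: if $\tilde{c}$ is a local lift of $c$ to $G$, take $g_u$ to be the action of $\tilde{c}(u)\tilde{c}(u_0)^{-1}$. In particular, this applies to every diffeological group. Local homogeneity passes to open subsets, and can be checked on an open cover.
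\end{ex}

\begin{rem}\label{rem:transitive}
If $X$ is connected and locally homogeneous, then any point can be sent to any other by a partial diffeomorphism. Indeed, this defines an equivalence relation, and each plot stays locally in one class, so the classes are open.
\end{rem}

\subsection{Rank and reduced plots}\label{ss:rank}

Finite dimension is not inherited by subspaces, and it is not visibly related to tangent spaces. The following substitute behaves better in both respects.

\begin{de}
A set $\Omega$ of smooth $1$-forms on $U$ \dfn{controls} a plot $p : U \to X$ if $p \circ \gamma$ is constant for every curve $\gamma$ in $U$ such that $\gamma^*\omega = 0$ for all $\omega \in \Omega$. The rank of $\Omega$ at $u$ is the dimension of its span in $T_u^*(U)$. The \dfn{rank} of $X$ is the least $n$ such that every plot is locally controlled by a set of forms whose rank is at most $n$ at every point. It is infinite if there is no such $n$.
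\end{de}

If $\Omega$ controls $p$, then $f^*\Omega$ controls $p \circ f$ for any smooth map $f$.

\begin{prop}\label{prop:rank}
Each of the following implies that $\rk X \leq n$.
\begin{enumerate}
\item $\dim X \leq n$.
\item There is a smooth map $f : X \to Y$ with diffeologically discrete fibres, such as an injection, and $\rk Y \leq n$.
\item The smooth functions $X \to \R$ separate points, and $\dim \beta(T_x(X)) \leq n$ for all $x$.
\item $X$ is locally homogeneous, every curve with zero velocity is constant, and for each $x$ there is a smooth linear injection $\lambda : T^H_x(X) \to \R^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p : U \to X$ be a plot.

(1) Locally $p = q \circ f$, where $f$ has at most $n$ components. Their differentials control $p$.

(2) A set of forms that controls $f \circ p$ also controls $p$.

(3) The forms $d(\varphi \circ p)$, with $\varphi : X \to \R$ smooth, control $p$. At each point they vanish on the kernel of $\beta \circ p_*$, which has codimension at most $n$.

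(4) Locally $p(u) = g_u(x)$ for an isotopy $g$. The formula $Q(u,u') = g_u^{-1}(p(u'))$ defines a plot near the diagonal of $U \times U$, and $Q(u,u) = x$. For $v \in T_u(U)$, put
\[
  \omega(v) = \lambda(Q_*(0,v)) = \lambda\big((g_u)_*^{-1}\, p_*(v)\big).
\]
This is an $\R^n$-valued $1$-form, and it is smooth by the definition of Hector's diffeology. If $\gamma^*\omega = 0$, then $p \circ \gamma$ has zero velocity. So the components of $\omega$ control $p$.
\end{proof}

The candidates for charts are the plots that have no redundant directions.

\begin{de}
A plot $p : V \to X$ is \dfn{reduced} if there is no non-zero vector field, on any open subset of $V$, along whose integral curves $p$ is constant.
\end{de}

Restricting a reduced plot, or composing it with a partial diffeomorphism of $X$, gives a reduced plot.

\begin{prop}\label{prop:reduced}
Let $X$ be a diffeological space.
\begin{enumerate}
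\item A reduced plot has dimension at most $\rk X$.
\item Every plot factors through a reduced plot on some non-empty open subset of its domain.
\item If $q$ is a plot, $f$ is smooth and $q \circ f$ is reduced, then $f$ is an immersion on a dense open set.
\item Let $p : V \to X$ be reduced, let $I$ be an interval, and let $H : I \times V' \to V$ be a smooth map such that $p(H(t,v))$ does not depend on $t$. Then $\partial_t H = 0$ wherever $\partial_v H$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) On the open set where a controlling set of forms has its greatest rank, the common kernel is a smooth distribution. The plot is constant along the integral curves of its sections, so the distribution is zero.

(2) We use induction on the dimension. Plots of dimension $0$ are reduced. If a plot is not reduced, then on some flow box it factors through the projection onto a plot of lower dimension.

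(3) The map $f$ has locally constant rank on a dense open set. There, $q \circ f$ is constant along the integral curves of the sections of $\ker df$, so $\ker df = 0$.

(4) Suppose that $\partial_v H$ is invertible and $\partial_t H \neq 0$ at $(t_0,v_0)$. For a suitable hyperplane $\Sigma$ through $v_0$, the restriction of $H$ to $I \times (\Sigma \cap V')$ is a diffeomorphism near $(t_0,v_0)$. It carries $\partial_t$ to a non-zero vector field along which $p$ is constant, a contradiction.
\end{proof}

\subsection{Existence of \'etale plots}\label{ss:etale}

For locally homogeneous spaces of finite rank, Proposition~\ref{prop:reduced}(2) can be improved to a statement about every point. This is the central step of the paper.

\begin{prop}\label{prop:key}
Let $X$ be locally homogeneous and of finite rank. Then every germ of a plot of $X$ factors through a reduced plot.
\end{prop}

\begin{proof}
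Let $n = \rk X$, and let $c : (\R^k,0) \to (X,x)$ be a germ of a plot. Write $c(u) = g_u(x)$ for an isotopy $g$, so that $g_0(x) = x$. The formula
\[
  P(u_1,\ldots,u_{n+1}) = g_{u_1} \circ \cdots \circ g_{u_{n+1}}(x)
\]
defines a plot near the origin. Choose a ball $B \subseteq \R^k$ about $0$ such that $P$ is defined on $B^{n+1}$ and is controlled there by a set $\Omega$ of forms of rank at most $n$. For $0 \leq j \leq n+1$, let $P_j$ and $\Omega_j$ be the pullbacks of $P$ and $\Omega$ to $B^j = B^j \times \{0\}$. Then $P_j(u_1,\ldots,u_j) = g_{u_1} \circ \cdots \circ g_{u_j}(x)$, and $\Omega_j$ controls $P_j$. If $r_j$ is the greatest rank of $\Omega_j$ on $B^j$, then
\[
  0 = r_0 \leq r_1 \leq \cdots \leq r_{n+1} \leq n .
\]
So there is a $j \leq n$ with $r_j = r_{j+1}$. Call this number $r$, and write the points of $B^{j+1}$ as $(y,u)$ with $y \in B^j$ and $u \in B$.

Choose $y_0 \in B^j$ and $\omega_1,\ldots,\omega_r \in \Omega_{j+1}$ whose pullbacks to $B^j$ are independent at $y_0$. Near $(y_0,0)$, these forms remain independent on the slices $B^j \times \{u\}$. So their common kernel $K$ is a smooth distribution which projects onto the tangent space of the last factor $B$. Since $r_{j+1} = r$, the $\omega_i$ span $\Omega_{j+1}$ at each of these points. Hence $P_{j+1}$ is constant along curves tangent to $K$.

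Lift the coordinate vector fields of $B$ to sections $Z_1,\ldots,Z_k$ of $K$. Starting from $(y,u)$, where $u = (u^1,\ldots,u^k)$, follow the flow of each $Z_i$ in turn for time $-u^i$. We arrive at a point $(h(y,u),0)$. This defines a smooth map $h$, for $y$ in a neighbourhood $Y$ of $y_0$ and $u$ near $0$, such that
\[
  P_{j+1}(y,u) = P_j(h(y,u)) \qquad\text{and}\qquad h(y,0) = y .
\]

We are now free to choose $y$ anywhere in $Y$. By Proposition~\ref{prop:reduced}(2), there is a point $y_1 = (u_1,\ldots,u_j)$ of $Y$ near which $P_j = q \circ f$, with $f$ smooth and $q$ reduced. The partial diffeomorphism $a = g_{u_1} \circ \cdots \circ g_{u_j}$ is defined near $x$, and for small $u$ we have
\[
  a(c(u)) = P_{j+1}(y_1,u) = q\big(f(h(y_1,u))\big).
\]
Thus the germ $c$ factors through the reduced plot $a^{-1} \circ q$.
\end{proof}

By Proposition~\ref{prop:reduced}(1), a space of finite rank has reduced plots of greatest dimension. These absorb every other plot, after a suitable translation.

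\begin{prop}\label{prop:absorb}
Let $X$ be locally homogeneous and of finite rank. Let $p : V \to X$ be a reduced plot of greatest dimension, and suppose that $p(v) = g_v(x)$ for an isotopy $g$ and a point $x$. Then for every germ of a plot $c : (U,u_0) \to (X,x)$, there are a point $v_1 \in V$ and a smooth map $h$, defined near $(v_1,u_0)$ and with values in $V$, such that
\[
  g_v(c(u)) = p(h(v,u)) \qquad\text{and}\qquad h(v,u_0) = v .
\]
\end{prop}

\begin{proof}
Fix $v_0 \in V$. By Proposition~\ref{prop:key}, on a product neighbourhood of $(v_0,u_0)$ we have $g_v(c(u)) = q(f(v,u))$, with $f$ smooth and $q$ reduced. Put $f_0 = f(\cdot,u_0)$. Then $q \circ f_0 = p$, so $f_0$ is an immersion at some point $v_1$, by Proposition~\ref{prop:reduced}(3). The dimension of $q$ is at most that of $p$, so $f_0$ is a diffeomorphism near $v_1$. Take $h = f_0^{-1} \circ f$.
\end{proof}

\begin{thm}\label{thm:charts}
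Let $X$ be connected, locally homogeneous and of finite rank. Then every point $x$ lies in the image of an \'etale plot, and $\rk X = \dim X = \dim T_x(X)$.
\end{thm}

\begin{proof}
Let $p : V \to X$ be a reduced plot of greatest dimension $d$.

\emph{Step 1: a local multiplication.}
Fix $v_0 \in V$ and shrink $V$ so that $p(v) = k_v(p(v_0))$ for an isotopy $k$. Applying Proposition~\ref{prop:absorb} to the germ of $p$ at $v_0$ gives
\[
  k_v(p(w)) = p(h(v,w)), \qquad h(v,v_0) = v,
\]
for $(v,w)$ near some point $(v_1,v_0)$. The plot $p \circ h(v_1,\cdot) = k_{v_1} \circ p$ is reduced, so $\partial_w h(v_1,w)$ is invertible for a dense set of $w$, by Proposition~\ref{prop:reduced}(3). Choose such a $w_1$ close enough to $v_0$ that $\partial_v h(v_1,w_1)$ is invertible too. Translate $V$ so that $w_1 = 0$, and put $x = p(0)$.

Let $\lambda$ be the germ of $h(v_1,\cdot)$ at $0$, and let $\rho$ be the germ of $h(\cdot,0)$ at $v_1$. Both are invertible, and $\sigma = \rho^{-1} \circ \lambda$ sends $0$ to $v_1$. Define
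\[
  g_v = k_{v_1}^{-1} \circ k_{\sigma(v)} \qquad\text{and}\qquad m(v,w) = \lambda^{-1}\big(h(\sigma(v),w)\big).
\]
Since $k_{v_1} \circ p = p \circ \lambda$, for $v$ and $w$ near $0$ we have
\begin{equation}\label{eq:mult}
  g_v(p(w)) = p(m(v,w)), \qquad m(v,0) = v, \qquad m(0,w) = w .
\end{equation}
In particular, $p(v) = g_v(x)$. Choose a ball $B$ about $0$ such that~\eqref{eq:mult} holds on $B \times B$, both partial derivatives of $m$ are invertible there, and each $m(v,\cdot)$ is injective on $B$.

The implicit function theorem gives a smooth germ $\iota$ with $\iota(0) = 0$ and $m(\iota(w),w) = 0$. Put $\delta(w,w') = m(\iota(w),w')$. By~\eqref{eq:mult}, $p(\delta(w,w')) = g_{\iota(w)}(p(w'))$. So for $w$ and $w'$ near $0$,
\begin{equation}\label{eq:delta}
  p(w) = p(w') \ \Longrightarrow\ p(\delta(w,w')) = x, \qquad\text{and}\qquad \delta(w,w') = 0 \ \Longleftrightarrow\ w = w' .
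\end{equation}

\emph{Step 2: lifts exist.}
Let $c : (U,u_0) \to (X,x)$ be a germ of a plot. Proposition~\ref{prop:absorb}, applied to $p|_B$ and $g$, gives a point $v \in B$ and a germ $\ell : (U,u_0) \to (B,v)$ with $g_v \circ c = p \circ \ell$. Since $m(v,\cdot)$ is an invertible germ from $(B,0)$ to $(B,v)$, we can write $\ell(u) = m(v,f(u))$ with $f$ smooth and $f(u_0) = 0$. Then $g_v \circ c = g_v \circ p \circ f$ by~\eqref{eq:mult}, and so $c = p \circ f$.

\emph{Step 3: lifts are unique.}
First, $B \cap p^{-1}(x)$ is diffeologically discrete. For if $\gamma$ is a curve in this set, then $H(t,v) = m(v,\gamma(t))$ satisfies $p(H(t,v)) = g_v(x)$, and Proposition~\ref{prop:reduced}(4) gives $\gamma'(t) = \partial_t H(t,0) = 0$. Now let $f, f' : (U,u_0) \to (B,0)$ be germs with $p \circ f = p \circ f'$. By~\eqref{eq:delta}, the germ $\delta(f,f')$ takes values in $p^{-1}(x)$. It is therefore constant with value $0$, and so $f = f'$.

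\emph{Step 4: other points.}
We have shown that $p$ is \'etale at $0$. For $v \in B$, the identity $p \circ m(v,\cdot) = g_v \circ p$ then shows that $p$ is \'etale at $v$. By Remark~\ref{rem:transitive}, every point of $X$ lies in the image of an \'etale plot of dimension $d$. Hence all internal tangent spaces have dimension $d$, and $d \leq \rk X \leq \dim X \leq d$.
\end{proof}

\subsection{Separation}\label{ss:separation}

The weakest separation axiom turns these \'etale plots into ordinary charts. The proof adapts the limiting argument in the closed subgroup theorem of von Neumann and Cartan.

\begin{thm}\label{thm:T0}
A connected, locally homogeneous $T_0$ space of finite rank is locally Euclidean.
\end{thm}

\begin{proof}
We keep the notation of the previous proof. It is enough to show that $0$ is isolated in $p^{-1}(x)$. For then $p$ is injective near $0$ by~\eqref{eq:delta}, and Proposition~\ref{prop:etale}(1) and Remark~\ref{rem:transitive} apply.

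Suppose that $w_i \to 0$, with $w_i \neq 0$ and $p(w_i) = x$. Put $\epsilon_i = |w_i|$, and pass to a subsequence along which $w_i/\epsilon_i$ tends to a unit vector $\eta$. The vector field $Z(v) = \partial_w m(v,0)\,\eta$ has $Z(0) = \eta$. The maps $\psi_i = m(\cdot,w_i)$ satisfy $p \circ \psi_i = p$, by~\eqref{eq:mult}. Since $(v,w) \mapsto (m(v,w),w)$ is a diffeomorphism near the origin, for large $i$ they have inverses on a fixed neighbourhood of $0$, and these also preserve $p$. Taylor's formula gives
\[
  \psi_i^{\pm 1}(v) = v \pm \epsilon_i Z(v) + o(\epsilon_i),
\]
uniformly for $v$ near $0$. Let $\gamma$ be the integral curve of $Z$ with $\gamma(0) = 0$, let $t > 0$ be small, and put $N_i = \lfloor t/\epsilon_i \rfloor$. By the convergence of Euler's method,
\[
  \psi_i^{N_i}(0) \to \gamma(t) \qquad\text{and}\qquad \psi_i^{-N_i}(\gamma(t)) \to 0 .
\]
The first limit shows that every open set containing $p(\gamma(t))$ contains $x$, and the second shows the converse. As $X$ is $T_0$, we get $p(\gamma(t)) = x$ for all small $t > 0$. Since $\gamma'(0) \neq 0$, this contradicts Step~3 above.
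\end{proof}

\section{The classification}\label{s:classification}

We treat groups in Subsection~\ref{ss:groups}. In Subsection~\ref{ss:structure}, we separate a locally homogeneous space into a $T_0$ base and an indiscrete fibre, and we identify the fibre by studying its diffeomorphism group. Subsection~\ref{ss:global} deals with global homogeneity.

\subsection{Diffeological groups}\label{ss:groups}

We use two classical facts. By Lie's theorems, a germ of a smooth group law on $(\R^d,0)$ is isomorphic to the germ of a simply connected Lie group $L$. By the monodromy principle~\cite[Chapter~II, \S VII]{Ch}, a local homomorphism from a connected neighbourhood of the identity in $L$ to an abstract group extends to a homomorphism on $L$.

\begin{prop}\label{prop:lie}
Let $G$ be a diffeological group with a plot $p : (V,0) \to (G,e)$ that is \'etale at $0$. Then there are a simply connected Lie group $L$ and an \'etale homomorphism $L \to G$.
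\end{prop}

\begin{proof}
The germs $p(v)p(w)$ and $p(v)^{-1}$ lift to pointed germs $\mu(v,w)$ and $\nu(v)$. These satisfy the group axioms, since the two sides of each axiom are lifts of the same germ. So we may regard $p$ as a local homomorphism from a simply connected Lie group $L$, and extend it to a homomorphism $L \to G$. This is smooth near the identity and \'etale at the identity. By translation, it is smooth and \'etale everywhere.
\end{proof}

\begin{thm}\label{thm:groups}
Let $G$ be a diffeological group of finite dimension, or merely of finite rank. Then its identity component is isomorphic to $L/\Gamma$, where $L$ is a simply connected Lie group and $\Gamma$ is a diffeologically discrete central subgroup. If $G$ is $T_0$ or simply connected, then it is a Lie group.

Moreover, every smooth homomorphism $L/\Gamma \to L'/\Gamma'$ between two such quotients is induced by a unique Lie group homomorphism $L \to L'$. In particular, $G$ determines the pair $(L,\Gamma)$.
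\end{thm}

\begin{proof}
Theorem~\ref{thm:charts} and Proposition~\ref{prop:lie} give an \'etale homomorphism $L \to G$. Let $\Gamma$ be its kernel. The image is an open connected subgroup, so it is the identity component. By Proposition~\ref{prop:etale}(1), the image is isomorphic to $L/\Gamma$ and $\Gamma$ is diffeologically discrete. For $\gamma \in \Gamma$, the smooth map $l \mapsto l\gamma l^{-1}$ from $L$ to $\Gamma$ must be constant, so $\Gamma$ is central. By Example~\ref{ex:model}, $\Gamma$ is closed if $G$ is $T_0$, and trivial if $G$ is simply connected. In both cases the components of $G$ are manifolds, so $G$ is a Lie group.

A smooth homomorphism $L/\Gamma \to L'/\Gamma'$ lifts to a unique germ $(L,e) \to (L',e)$, which is a local homomorphism by uniqueness of lifts. Its extension to $L$ induces the given map, since any neighbourhood of the identity generates $L$.
\end{proof}

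Thus $T_e(G)$ is naturally a Lie algebra for every finite-dimensional diffeological group $G$, with no elasticity or regularity assumption.

\subsection{The structure of locally homogeneous spaces}\label{ss:structure}

We begin with the case opposite to that of Theorem~\ref{thm:T0}.

\begin{prop}\label{prop:indiscrete}
Let $F$ be a locally homogeneous space of finite rank whose $D$-topology is indiscrete, and let $x \in F$. Then the map $\ev : \Diff(F) \to F$ sending $g$ to $g(x)$ is \'etale, and $F$ is diffeomorphic to an irrational quotient.
\end{prop}

\begin{proof}
By equivariance, it suffices to show that $\ev$ is \'etale at the identity. A germ $(U,u_0) \to (F,x)$ has the form $g_u(x)$ for an isotopy $g$. For $u$ near $u_0$, the domain and image of $g_u$ are non-empty and open, so they are all of $F$. Thus $g_u \circ g_{u_0}^{-1}$ is a lift of the germ to $(\Diff(F),1_F)$.

For uniqueness, let $g$ and $g'$ be two such lifts. Theorem~\ref{thm:charts} gives an \'etale plot $p : (V,0) \to (F,x)$. Since $p$ is open, it maps every non-empty open subset of $V$ onto $F$. In particular, $p^{-1}(x)$ is dense in $V$. On a product of balls $U_0 \times V_0$ about $(u_0,0)$, we have
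\[
  g_u(p(w)) = p(h(u,w)) \qquad\text{and}\qquad g'_u(p(w)) = p(h'(u,w))
\]
for smooth maps $h$ and $h'$ sending $(u_0,0)$ to $0$. By uniqueness of lifts, $h(u_0,w) = w = h'(u_0,w)$. If $p(w) = x$, then $h(\cdot,w)$ and $h'(\cdot,w)$ are lifts of the same plot that agree at $u_0$, so they agree on $U_0$ by Proposition~\ref{prop:etale}(2). By density, $h = h'$. Since $p(V_0) = F$, it follows that $g_u = g'_u$ for $u \in U_0$.

Now lift the germ of $p$ to $(\Diff(F),1_F)$. The lift is \'etale at $0$ by Proposition~\ref{prop:etale}(3), so Proposition~\ref{prop:lie} gives an \'etale homomorphism $L \to \Diff(F)$ with $L$ simply connected. The orbit map $L \to F$ is \'etale. Its image is open, so it is surjective, and hence it is a subduction. Therefore $F \cong L/\Gamma$, where the stabilizer $\Gamma$ is diffeologically discrete. By Example~\ref{ex:model}, $\Gamma$ is dense.
\end{proof}

For a space already known to have the form $L/\Gamma$, the diffeomorphism group is studied in~\cite{HMS}.

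Given any diffeological space $X$, let $\kappa : X \to W$ be the quotient that identifies points having the same open neighbourhoods. We call $W$ the \dfn{$T_0$ quotient} of $X$. Every open subset of $X$ is a union of fibres of $\kappa$, and $W$ is $T_0$.

\begin{thm}\label{thm:main}
Let $X$ be connected and locally homogeneous, and let $x \in X$. The following are equivalent.
\begin{enumerate}
\item $X$ has finite dimension.
\item $X$ has finite rank.
\item $T^{dvs}_x(X)$ is isomorphic to some $\R^d$ as a diffeological vector space, and every curve with zero velocity is constant.
\item The category $\cG(X,x)$ has a terminal object.
\item The $T_0$ quotient $W$ is locally Euclidean, and $\kappa : X \to W$ is a locally trivial bundle whose fibre is an irrational quotient $L/\Gamma$.
\end{enumerate}
When these hold, $T^H(X) = T^{dvs}(X)$ is a locally trivial vector bundle with fibre $\R^{\dim X}$.

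Conversely, the total space of any locally trivial bundle of irrational quotients over a connected locally Euclidean space is locally homogeneous and finite-dimensional, and the base is its $T_0$ quotient.
\end{thm}

\begin{proof}
By Remark~\ref{rem:transitive}, conditions (3) and (4) do not depend on $x$. So (4) implies (1). Each of (1) and (3) implies (2), by Proposition~\ref{prop:rank}, and (2) implies (4), by Theorem~\ref{thm:charts}.

The total space of a bundle as in the last statement is locally diffeomorphic to $(\R^m \times L)/\Gamma$. So it is locally homogeneous and finite-dimensional. Its $T_0$ quotient is the base, since the fibres are indiscrete and the base is $T_0$. By Example~\ref{ex:model}, its tangent bundle with Hector's diffeology is a locally trivial vector bundle. The fibrewise operations are then smooth, so the two diffeologies agree. A curve with zero velocity lifts locally to a curve in $\R^m \times L$ with zero velocity, so it is constant. In particular, (5) implies (3).

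It remains to show that (1) implies (5). Let $g$ be an isotopy of $X$. The domain and image of each $g_u$ are unions of fibres of $\kappa$, and the homeomorphism $g_u$ takes fibres onto fibres. Since $1 \times \kappa : U \times X \to U \times W$ is a subduction, $g$ descends to an isotopy of $W$. As plots of $W$ lift locally to $X$, it follows that $W$ is locally homogeneous. It is also connected, $T_0$ and finite-dimensional. By Theorem~\ref{thm:T0}, it is locally Euclidean.

Fix $z \in W$, put $F = \kappa^{-1}(z)$, and let $O$ be a coordinate neighbourhood of $z$. The inclusion of $O$ is a plot of $W$. After shrinking $O$, it therefore has the form $u \mapsto \kappa(g_u(a_0))$ for an isotopy $g$ of $X$ and a point $a_0 \in F$. Then $g_u$ takes $F$ onto $\kappa^{-1}(u)$, and
\[
  \Phi : O \times F \longrightarrow \kappa^{-1}(O), \qquad \Phi(u,a) = g_u(a),
\]
is a diffeomorphism over $O$, with inverse $b \mapsto (\kappa(b),\, g_{\kappa(b)}^{-1}(b))$. So $\kappa$ is locally trivial, and its fibres are all diffeomorphic because $W$ is connected.

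Finally, we check the hypotheses of Proposition~\ref{prop:indiscrete} for $F$. It has finite rank by Proposition~\ref{prop:rank}(2). If $E$ is open in the $D$-topology of $F$, then $\Phi(O \times E)$ is open in $X$ and hence is a union of fibres, so $E$ is empty or all of $F$. If $c(u) = k_u(a)$ is a plot of $F$, where $k$ is an isotopy of $X$ and $a \in F$, then each $k_u$ takes $F$ onto $F$. So $k$ restricts to an isotopy of $F$, and $F$ is locally homogeneous. Therefore $F$ is an irrational quotient.
\end{proof}

\subsection{Homogeneous spaces}\label{ss:global}

The difference between local and global homogeneity can be read off from the base.

\begin{thm}\label{thm:global}
A connected diffeological space is finite-dimensional and homogeneous if and only if it is the total space of a locally trivial bundle over a manifold whose fibre is an irrational quotient.
\end{thm}

\begin{proof}
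Let $X$ be as in Theorem~\ref{thm:main}(5). We must show that $X$ is homogeneous if and only if $W$ is Hausdorff.

Suppose that $X = G/H$. Then $G$ acts smoothly on $W$, and the orbit maps are subductions. Let $(z_i)$ be a sequence in $W$ converging to both $z$ and $z'$. On a coordinate neighbourhood $O$ of $z$ there is a plot $u \mapsto g_u$ of $G$ with $g_z = e$ and $g_u z = u$. The smooth map $(u,y) \mapsto g_u^{-1}y$ is continuous on the locally Euclidean space $O \times W$. So the constant sequence $z = g_{z_i}^{-1} z_i$ converges to $z'$. Points of $W$ are closed, so $z = z'$. Since $W$ is first countable, it is Hausdorff.

Conversely, suppose that $W$ is Hausdorff, and let $c : (U,u_0) \to (X,x)$ be a germ of a plot. Choose a trivialization $\kappa^{-1}(O) \cong \R^m \times L/\Gamma$ in which $x = (0,a_0)$. Then $c(u) = (b(u),\, \exp(\xi(u))\,a_0)$ for smooth maps $b$ and $\xi$ into $\R^m$ and $\fl$ that vanish at $u_0$. Choose a compactly supported smooth function $\chi$ on $\R^m$ with $\chi(0) = 1$. For $u$ near $u_0$, the formula
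\[
  g_u(z,a) = \big(z + \chi(z)\,b(u),\ \exp(\chi(z)\,\xi(u))\,a\big)
\]
defines a plot of $\Diff(\kappa^{-1}(O))$. The support of $\chi$ is closed in $W$, so we can extend by the identity to get a plot of $\Diff(X)$ with $g_u(x) = c(u)$. It follows that the orbits of $\Diff(X)$ are open, so that there is only one, and that the orbit maps are subductions.
\end{proof}

\begin{cor}\label{cor:manifold}
A connected diffeological space is a manifold if and only if it is finite-dimensional, homogeneous and $T_0$.
\end{cor}

\begin{proof}
The total space in Theorem~\ref{thm:global} is $T_0$ exactly when the fibre is a point.
\end{proof}

The homogeneity of connected manifolds is due to Donato~\cite{Do}; the new part of the corollary is the converse.

In the simply connected case the bundles can be listed. They are of the kind that Iglesias-Zemmour uses to integrate closed $2$-forms~\cite[Chapter~8]{I2}, with vector-valued periods.

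\begin{thm}\label{thm:sc}
A simply connected, finite-dimensional homogeneous space is a principal bundle over a simply connected manifold $W$, whose group is an irrational quotient $V/\Gamma$ of a vector space $V$. The second countable spaces of this kind correspond bijectively, up to diffeomorphism, to the isomorphism classes of pairs $(W,S)$, where $W$ is a simply connected, second countable manifold and $S \subseteq H^2(W;\R)$ is a finite-dimensional subspace containing no non-zero integral class.
\end{thm}

\begin{proof}
Let $X \to W$ be the bundle of Theorem~\ref{thm:global}, with fibre $F = L/\Gamma$. The exact homotopy sequence of a diffeological bundle~\cite[Chapter~8]{I2} shows that $X$ is simply connected if and only if $W$ is simply connected and the boundary map $\partial : \pi_2(W) \to \pi_1(F) = \Gamma$ is onto. In that case $\Gamma$ is abelian. Its closure $L$ is then abelian too, so it is a vector space $V$.

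By Propositions~\ref{prop:indiscrete} and~\ref{prop:etale}(3), the translation action $V \to \Diff(F)$ is \'etale. So it identifies $F$ with the identity component of $\Diff(F)$. Modulo this component, the transition functions of $X$ form a locally constant cocycle, which is trivial because $W$ is simply connected. Hence $X$ is a principal $F$-bundle.

Now assume that $X$, or equivalently $W$, is second countable. In the exact sequence of sheaves
\[
  0 \longrightarrow \Gamma \longrightarrow C^\infty(-,V) \longrightarrow C^\infty(-,F) \longrightarrow 0
\]
on $W$, the middle term is fine. So principal $F$-bundles are classified by $H^2(W;\Gamma) \cong \Hom(\pi_2(W),\Gamma)$. With a suitable sign convention, the class of a bundle is its boundary map. Indeed, by naturality it is enough to check this over $S^2$, where both are given by the homotopy class of the clutching function. Thus $X$ is determined by $W$ and the homomorphism $\partial : \pi_2(W) \to V$, which has dense image. Every homomorphism with dense image occurs, because its image is countable and hence diffeologically discrete.

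A diffeomorphism $X \to X'$ induces a diffeomorphism $W \to W'$ of $T_0$ quotients. On a fibre, it conjugates translations to translations, so by Theorem~\ref{thm:groups} it gives a linear isomorphism $V \to V'$ extending the induced map of fundamental groups. These maps intertwine $\partial$ and $\partial'$. So the triple $(W,V,\partial)$ is a complete invariant.

Finally, a subgroup of $V$ is dense if and only if no non-zero linear functional is integer-valued on it. So giving $(V,\partial)$ up to isomorphism is the same as giving the subspace $S = \partial^*(V^*)$ of $\Hom(\pi_2(W),\R) = H^2(W;\R)$, subject to the stated condition.
\end{proof}

\section{Tangent spaces and orbits}\label{s:applications}

We apply the classification to tangent spaces in Subsection~\ref{ss:tangent}, and to spaces that are not homogeneous in Subsection~\ref{ss:orbits}. Subsection~\ref{ss:examples} contains the examples.

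\subsection{Internal and external tangent spaces}\label{ss:tangent}

In general, the comparison map $\beta$ can fail to be injective and can fail to be surjective~\cite[Subsection~3.3]{CW1}. For the spaces considered here, it can be computed completely.

\begin{thm}\label{thm:tangent}
Let $X$ be connected, locally homogeneous and finite-dimensional, with base $W$ and fibre $L/\Gamma$. Then $\hat{T}_x(X) \cong T_{\kappa(x)}(W)$ for each $x$, and there is an exact sequence
\[
  0 \longrightarrow \fl \longrightarrow T_x(X) \stackrel{\beta}{\longrightarrow} \hat{T}_x(X) \longrightarrow 0 .
\]
\end{thm}

\begin{proof}
The open subsets of $X$ are the sets $\kappa^{-1}(O)$ with $O$ open in $W$, and smooth functions on them are constant on the fibres of $\kappa$. Since $U \times \kappa^{-1}(O) \to U \times O$ is a subduction for every $U$, pullback is a diffeomorphism $C^\infty(O,\R) \to C^\infty(\kappa^{-1}(O),\R)$. So $G_{\kappa(x)}(W) \cong G_x(X)$ as diffeological algebras, and $\kappa$ induces an isomorphism of external tangent spaces. By naturality, $\beta$ is identified with $\kappa_* : T_x(X) \to T_{\kappa(x)}(W)$. By Example~\ref{ex:model}, in a local trivialization this is the projection $\R^m \times \fl \to \R^m$.
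\end{proof}

\begin{cor}\label{cor:tangent}
Let $X$ be a connected homogeneous space, and let $x \in X$. The following are equivalent.
\begin{enumerate}
\item $X$ is a manifold.
\item $X$ is finite-dimensional and $T_x(X) \cong \hat{T}_x(X)$.
\item The smooth functions $X \to \R$ separate points, and at least one of the vector spaces $T_x(X)$ and $\hat{T}_x(X)$ is finite-dimensional.
\end{enumerate}
\end{cor}

\begin{proof}
A manifold satisfies (2) and (3). If (2) holds, then $\fl = 0$ by Theorem~\ref{thm:tangent}, so $X = W$, which is a manifold by Theorem~\ref{thm:global}. If (3) holds, then $X$ is $T_0$, and it has finite rank by Proposition~\ref{prop:rank}(3). So Theorem~\ref{thm:main} and Corollary~\ref{cor:manifold} apply.
\end{proof}

In particular, a diffeological group whose points are separated by smooth functions is a Lie group if and only if its internal tangent space is finite-dimensional.

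\begin{rem}
The map $\R \to \R/(\Z+\theta\Z)$ is used in~\cite[Remark~4.20]{CW1} to show that the inverse function theorem fails for diffeological spaces. Ahmadi~\cite{Ah} showed that it survives for spaces covered by \'etale plots, with the conclusion that the map is \'etale. By Theorem~\ref{thm:charts}, this form of the theorem holds for all smooth maps between finite-dimensional, locally homogeneous spaces.
\end{rem}

\subsection{An orbit theorem}\label{ss:orbits}

Let $X$ be any diffeological space. Let $\cS$ be a set of isotopies of $X$ that contains the identity and is closed under composition, inversion and reparametrization. The maps that are locally of the form $u \mapsto g_u(x)$, with $g \in \cS$ and $x \in X$, form a diffeology on the set $X$. We write $X_\cS$ for the resulting space, and call its connected components the \dfn{orbits} of $\cS$.

\begin{thm}\label{thm:orbits}
Suppose that $X$ is finite-dimensional, or more generally that it is covered by open sets of finite rank. Then each orbit of $\cS$ is finite-dimensional and locally homogeneous, and so it has the structure described in Theorem~\ref{thm:main}. If $X$ is Hausdorff, then each orbit is a manifold.
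\end{thm}

\begin{proof}
The identity map $X_\cS \to X$ is smooth, so the domain and image of any $g \in \cS$ are open in $U \times X_\cS$. A plot of this domain is locally of the form $v \mapsto (f(v),k_v(x))$ with $k \in \cS$. Its image under $g$ is $v \mapsto (f(v),\, g_{f(v)}(k_v(x)))$, which is again a plot. The same applies to $g^{-1}$, so $g$ is an isotopy of $X_\cS$. Since $g_u(x) = (g_u \circ g_{u_0}^{-1})(g_{u_0}(x))$, the space $X_\cS$ is locally homogeneous.

By Proposition~\ref{prop:rank}(2), each point of $X_\cS$ has a connected open neighbourhood of finite rank. Theorem~\ref{thm:charts} then shows that each orbit satisfies condition (4) of Theorem~\ref{thm:main}. If $X$ is Hausdorff, so are the orbits, and Theorem~\ref{thm:T0} applies.
\end{proof}

When $X$ is a manifold and $\cS$ is generated by flows of vector fields, this recovers the manifold structure on orbits found by Stefan~\cite{St} and Sussmann~\cite{Su}, which \'Sniatycki~\cite{Sn} extended to subcartesian spaces. Their proofs take place inside an ambient manifold, at least locally, and here there is none. Taking $\cS$ to consist of all isotopies gives every finite-dimensional Hausdorff diffeological space a canonical partition into smoothly injected manifolds.

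\begin{cor}
Let a diffeological group $G$, of any dimension, act smoothly on a finite-dimensional diffeological space $X$, and let $H$ be the stabilizer of a point. Then $G/H$ is finite-dimensional. If $X$ is $T_0$, then $G/H$ is a manifold.
\end{cor}

\begin{proof}
The components of $G/H$ are diffeomorphic to one another, and are homogeneous under the identity component of $G$. They inject smoothly into $X$, so they have finite rank, and they are $T_0$ if $X$ is. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:manifold}.
\end{proof}

\subsection{Examples and counterexamples}\label{ss:examples}

The following examples show what goes wrong when the hypotheses are weakened.

\begin{ex}
Let $X$ be $\R^2$ with the diffeology generated by the ordinary smooth curves. It is connected, Hausdorff and one-dimensional, and $\Diff(X)$ acts transitively. Yet its internal tangent spaces have uncountable dimension~\cite[Example~3.22]{CW1}. So homogeneity cannot be replaced by transitivity in Corollary~\ref{cor:manifold}.
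\end{ex}

\begin{ex}
The subspace $[0,\infty)$ of $\R$ has rank $1$ and infinite dimension~\cite{I1}. So conditions (1) and (2) of Theorem~\ref{thm:main} are not equivalent for general spaces, or even for smooth monoids.
\end{ex}

\begin{ex}\label{ex:lines}
(1) Let $G$ be the additive group $\R$ with all continuous maps as plots. Its $D$-topology is the usual one, but both of its tangent spaces vanish~\cite[Example~3.15]{CW1}. So it is not a Lie group, and by Theorem~\ref{thm:groups} its dimension is infinite. Thus the condition on curves is needed in Theorem~\ref{thm:main}(3), and separation by functions cannot be weakened to the Hausdorff property in Corollary~\ref{cor:tangent}(3).

(2) Let $G$ be $\R$ with the $C^1$ maps as plots. Differentiation gives a linear surjection $T_0(G) \to \R$, so curves with zero velocity are constant. This map is also injective, by the diagonal argument of~\cite[Example~3.25]{CW1}. Indeed, every tangent vector of a group is the velocity of a single curve $c$ \cite[Remark~4.14]{CW1}. Suppose that $c(0) = c'(0) = 0$. Choose a smooth function $\chi$ on $\R^2 \setminus \{0\}$, homogeneous of degree zero, that is $1$ on the diagonal and $0$ on the axes. Then $\chi(s,t)\,c(t)$ extends to a $C^1$ function that vanishes on the axes and restricts to $c$ on the diagonal. Hence $c_*(\ddt) = 0$, and $T_0(G)$ is one-dimensional.

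However, $G$ is not a Lie group, since the identity map from the standard $\R$ to $G$ is a bijective smooth homomorphism whose inverse is not smooth. As $G$ is Hausdorff, its dimension is infinite. So Theorem~\ref{thm:main}(3) must refer to the diffeology of the tangent space, and not only to its dimension.
\end{ex}

\begin{ex}
Let $H$ be a dense one-parameter subgroup of a maximal torus of $SU(2) \times SU(2)$, and let $X = (SU(2) \times SU(2))/H$. This space is simply connected, has base $S^2 \times S^2$, and has a one-dimensional irrational torus as its fibre. Its internal and external tangent spaces have dimensions $5$ and $4$. So, in contrast with groups, a simply connected homogeneous space of finite dimension need not be a manifold. In Theorem~\ref{thm:sc}, $X$ corresponds to a line of irrational slope in $H^2(S^2 \times S^2;\R)$.
\end{ex}

\end{document}
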